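\documentclass{PoS}
\usepackage{amsmath}

\title{Heavy-quark electro-production beyond the leading small-$x$ logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{Heavy quarks in DIS at small $x$}

\abstract{The NNLO determinations of the $c$-quark mass from deep-inelastic
scattering rely on a model of the $O(\alpha_s^3)$ massive Wilson coefficients.
A poorly constrained element of this model is the constant which accompanies the
leading small-$x$ logarithm. We derive this constant for $F_2$ and $F_L$, in the
gluon and pure-singlet channels, at arbitrary $Q^2/m^2$. The difference between the
two channels and all contributions of additional massless and massive quark loops
are obtained explicitly, and they agree with the known two- and three-loop limits
considered. The remaining term, common to both channels, is reduced to a finite
integral over the published one-loop photon wave functions. This integral is not
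evaluated numerically, and no new fit of $m_c$ is performed.}

\begin{document}

Charm production in deep-inelastic scattering (DIS) allows one to measure the
$c$-quark mass in a space-like process, together with the small-$x$ gluon
distribution. The sensitivity to the mass comes from momentum transfers $Q^2$
comparable to $m_c^2$, where the Wilson coefficients are needed with their full mass
dependence. For photon exchange they are known at NLO~\cite{LRSN}. At NNLO, i.e. at
$O(\alpha_s^3)$, they are approximated by joining the threshold, high-energy and
large-$Q^2$ limits~\cite{KLMV}. On this basis Alekhin, Bl\"umlein and Moch reported
$m_c(m_c)=1.24\pm0.03({\rm exp})^{+0.03}_{-0.02}({\rm scale})^{+0.00}_{-0.07}({\rm th})$~GeV~\cite{ABM}.
The largest error reflects the freedom between the options A and B of
Ref.~\cite{KLMV}. This freedom had two main origins. The first was the incomplete
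knowledge of the three-loop operator matrix elements (OMEs), which have since been
calculated~\cite{OMEps,OMEg}. The second lies at small $x$, where only the leading
logarithm (LL) is known at finite $Q^2/m^2$~\cite{CCH}. The next-to-leading (NLL)
term cancels much of it in the cases where both are available~\cite{OMEg,MVV}. This
term is still estimated in the later fit~\cite{ABMP} and in the most recent
approximations~\cite{BBL}, cf. also Ref.~\cite{WT}. Exact NNLO coefficients now
exist for the charged current~\cite{CC}, but not for the neutral
one~\cite{BBL,KMS}. Below we derive the NLL term for all $Q^2/m^2$, to our knowledge
for the first time. We then compare it with the known limits and discuss the
uncertainties which remain.

We use the fixed-flavor-number scheme with $n_f$ light quarks,
$\overline{\rm MS}$ factorization, $a=\alpha_s(\mu^2)/(4\pi)$ and the pole mass $m$.
The structure functions (SFs) $F_2$ and $F_L$ are written as\footnote{All cuts of
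the diagrams with both photons attached to the same heavy-quark loop are included.
The label $2$ or $L$ is suppressed.}
\begin{equation}
F=e_h^2\,x\,(H_g\otimes g+H_q\otimes\Sigma),\qquad
H_i=\sum_n a^nH_i^{(n)},\qquad H_i(\omega)=\int_0^1dz\,z^{\omega}H_i(z).
\end{equation}
We abbreviate $\xi=Q^2/m^2$, $\bar u=1-u$, $C_g=C_A$, $C_q=C_F$, $f=T_Fn_f$ with
$T_F=1/2$, and $\nu=1-2C_F/C_A=1/N_c^2$.

At high energy a SF is a linear functional of the cross section $\sigma(r)$ of a
color dipole of size $r$~\cite{NZ}. To NLL accuracy
\begin{equation}
\label{eq:dip}
F=\int d\Pi_2\,K_{q\bar q}\,\sigma(r_{01})+\int d\Pi_3\,K_{q\bar qg}
\Big\{\sigma(r_{01})+\frac{C_A}{2C_F}\big[\sigma(r_{02})+\sigma(r_{12})-\sigma(r_{01})\big]\Big\}.
\end{equation}
The integrals run over the momentum fractions and transverse separations of the
quark (0), the antiquark (1) and the gluon (2). The $K$'s are the squared photon wave
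functions through one loop. They are given in Ref.~\cite{Beuf} for massless quarks
and in Ref.~\cite{BLP} for massive ones, and they do not depend on $n_f$. Gluons
carrying a fraction of the photon light-cone momentum below a cutoff $u_0$ belong to
$\sigma$, which is the same for all SFs. Terms quadratic in $\sigma$ need four
exchanged gluons and lie beyond NLL. The impact factors $h$ and $\tilde h$ are
defined by inserting a power into Eq.~(\ref{eq:dip}),
\begin{equation}
\label{eq:pow}
\sigma(r)=\frac{4\pi^2\alpha_s}{N_c\,\mu^{2\gamma}}
\frac{\Gamma(1+\gamma)}{(1-\gamma)\Gamma(2-\gamma)}\Big(\frac{r^2}{4}\Big)^{1-\gamma}
\quad\Longrightarrow\quad
F=e_h^2\,a\,\big[h(\gamma)+a\,\tilde h(\gamma)\big],
\end{equation}
with small ${\rm Re}\,\gamma>0$. The first is the function of Ref.~\cite{CCH},
\begin{gather}
\label{eq:h}
h(\gamma)=\sum_{j\ge0}h_j\gamma^j=\frac{Q^2}{3}\,G(\gamma)\int_0^1du\,
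\frac{W}{M_u^4}\Big(\frac{M_u^2}{\mu^2}\Big)^{\gamma},\qquad M_u^2=m^2+u\bar uQ^2,\\
W_L=4u^2\bar u^2Q^2,\qquad
W_2=W_L+m^2+\frac{2-\gamma}{1-\gamma}\,(u^2+\bar u^2)M_u^2,\nonumber\\
G(\gamma)=b(\gamma)\frac{\Gamma(1+\gamma)\Gamma^3(1-\gamma)}{\Gamma(1-2\gamma)},\qquad
b(\gamma)=\frac{3(1-\gamma)}{(3-2\gamma)(1-2\gamma)}.\nonumber
\end{gather}
Both $G$ and $b$ expand as $1+\frac53\gamma+\frac{28}{9}\gamma^2+O(\gamma^3)$.
The label $\ell$ will denote $F_L$ of one massless flavor. At $\mu=Q$
\begin{equation}
\label{eq:hl}
h_\ell(\gamma)=\frac43\Big[1-\frac{\gamma}{3}+\Big(\frac{34}{9}-\zeta_2\Big)\gamma^2
+\Big(\frac{\zeta_2}{3}-\frac{40}{27}\Big)\gamma^3+\dots\Big].
\end{equation}
The cutoff enters $\tilde h$ through $4C_A\chi(\gamma)h(\gamma)\ln(1/u_0)$, where
$\chi=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ is the BFKL eigenvalue. It therefore
cancels in
\begin{equation}
\label{eq:Delta}
\Delta(\gamma)=\lim_{u_0\to0}\Big[\tilde h(\gamma)-\frac{h(\gamma)}{h_\ell(\gamma)}\,
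\tilde h_\ell(\gamma)\Big]=\frac{\Delta_{-1}}{\gamma}+\Delta_0+\Delta_1\gamma+\dots
\end{equation}
The limit is taken before expanding in $\gamma$. The absence of higher poles is shown
below.

For $z\to0$ the NNLO coefficients behave as
\begin{equation}
\label{eq:def}
z\,H_i^{(3)}(z)=4C_i\Big[\,4C_A\,h_2\ln\frac1z+E_i\Big]+o(1),
\end{equation}
with the logarithm known from Refs.~\cite{CCH,CH}. For the constants we find, at any
$\xi$ and $\mu$,
\begin{align}
\label{eq:Eg}
E_g&=X+\frac83f\Big(h_2-\frac53h_1+\frac{14}{9}h_0\Big)+V_1
-\nu\Big[\frac f3\,(4h_2+2h_1-h_0)+V_2\Big],\\
\label{eq:Eq}
E_q&=E_g+C_A\Big(\frac23h_2+h_1\Big)+\nu\Big[\frac f3\,(4h_2+2h_1-h_0)+V_2\Big].
\end{align}
Each heavy flavor of mass $M$, including the produced one, contributes
\begin{equation}
\label{eq:V}
\big\{V_1,\,V_2\big\}=T_F\int_{{\rm Re}\,\gamma=1/2}\frac{d\gamma}{2\pi i}\,
\frac{h(\gamma)\,G(-\gamma)}{\gamma^3}\Big(\frac{\mu^2}{M^2}\Big)^{\gamma}
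\Big\{\frac83\,,\ \frac{2(2+5\gamma)(3+2\gamma)}{9(1+\gamma)}\Big\}.
\end{equation}
The term $X$ contains no additional quark loop. For $N_c=3$ and $\mu=Q$ it is
\begin{equation}
\label{eq:X}
X=\Delta_1-36\,h_3-\frac{199}{3}\,h_2+\Big(\frac{242}{3}-24\zeta_2\Big)h_1-2.032\,h_0 .
\end{equation}
Other scales are reached with the known renormalization-group logarithms~\cite{KLMV}.
Since $H_g^{(1)}$ has no $1/z$ term and $zH_i^{(2)}\to4C_ih_1$, the change to the
running mass, $m=m(m)(1+4C_Fa+\dots)$, only adds $4C_F\,m\,\partial h_1/\partial m$
to $X$.

To derive Eqs.~(\ref{eq:Eg})--(\ref{eq:V}) we take a massless parton $i$ as the target
and work in $D=4+2\epsilon$, in the spirit of Refs.~\cite{CH,CC05}. We use NLL
high-energy factorization~\cite{FL}. At $O(a^3)$ it states that the $z\to0$ limit of
the cross section is the sum of three corrections to one-gluon exchange: one on the
photon side, one BFKL rung, and one on the parton side. We assign the quark loops in
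the exchanged gluon to the parton side. The first two corrections then depend on the
target only through the factor $C_i$ and contain no additional quark loop. Up to
such terms the unfactorized coefficient $B_i$ is
\begin{equation}
\label{eq:flux}
zB_i\to4C_i\,\hat a^2\,n(\epsilon)\int_0^\infty\frac{dk^2}{k^2}
\Big(\frac{k^2}{\mu^2}\Big)^{\epsilon}\hat\sigma(k^2)\,\big[1+\hat a\,\phi_i(k^2)\big],
\qquad n(\epsilon)=\frac{e^{-\epsilon\gamma_E}}{\Gamma(1+\epsilon)} .
\end{equation}
Here $k$ is the transverse momentum of the exchanged gluon,
$\hat a=a(1+\beta_0a/\epsilon)$ and $\beta_0=\frac{11}{3}C_A-\frac43f$. The off-shell
photon-gluon cross section $\hat\sigma$ obeys
$h(\gamma)=\gamma\int dk^2k^{-2}(k^2/\mu^2)^\gamma\hat\sigma(k^2)$. Its dependence on
$\epsilon$ is kept implicit and will drop out.

The correction $\phi_i$ is contained in the NLO parton impact factors, whose relation
to the splitting functions was found in Ref.~\cite{CC98}, cf. also Ref.~\cite{FFKP}.
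We obtain the part needed here, exactly in $\epsilon$, from the light-cone wave
function of the parton. A two-parton component $(j,l)$ of transverse size ${\bf r}$
couples to the exchanged gluon with the squared color charge
\begin{equation}
\big|{\bf T}_j+{\bf T}_l\,e^{i{\bf k}\cdot{\bf r}}\big|^2
=C_i+(C_j+C_l-C_i)\,(1-\cos{\bf k}\cdot{\bf r}).
\end{equation}
Since the state is normalized, the first term combines with the one-parton component
to give the Born value $C_i$. The splitting amplitude is proportional to ${\bf p}/p^2$,
where ${\bf p}$ is the relative transverse momentum. The probability is
$2aP(u)\,du\,[dp]/p^2$, with
$[dp]=e^{-\epsilon\gamma_E}\mu^{-2\epsilon}d^{2+2\epsilon}p/\pi^{1+\epsilon}$.
Averaging $1-\cos{\bf k}\cdot{\bf r}$ thus leads to
\begin{equation}
\int[dp]\,\frac{k^2}{2p^2({\bf p}+{\bf k})^2}=\frac{c(\epsilon)}{\epsilon}
\Big(\frac{k^2}{\mu^2}\Big)^{\epsilon},\qquad
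c(\epsilon)=e^{-\epsilon\gamma_E}\frac{\Gamma(1-\epsilon)\Gamma^2(1+\epsilon)}{\Gamma(1+2\epsilon)} .
\end{equation}
For $q\to gq$, $g\to gg$ and $g\to q\bar q$ the factor $C_j+C_l-C_i$ equals $C_A$, $C_A$
and $-\nu C_A$, respectively. The corresponding functions $P(u)$ are
\[
C_F\Big[\frac{1+\bar u^2}{u}+\epsilon u\Big],\qquad
C_A\Big[\frac{u}{\bar u}+\frac{\bar u}{u}+u\bar u\Big],\qquad
f\Big[1-\frac{2u\bar u}{1+\epsilon}\Big].
\]
After division by $C_i$ the soft-gluon logarithm of the $u$-integral is the same for
both targets, and it belongs to the BFKL rung. Adding the light-quark vacuum
polarization in the amplitude and in its conjugate, we obtain
$\phi_i=2\kappa_i(\epsilon)\,c(\epsilon)\,(k^2/\mu^2)^\epsilon/\epsilon$, where
\begin{equation}
\label{eq:kappa}
\kappa_q=\frac{\epsilon-3}{2}\,C_A+\frac43f\,b(-\epsilon),\qquad
\kappa_g=-\frac{11}{6}C_A-\nu f\,\frac{2+3\epsilon}{3+3\epsilon}+\frac43f\,b(-\epsilon).
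\end{equation}
We write $\kappa_i=\kappa_{i0}+\kappa_{i1}\epsilon+\kappa_{i2}\epsilon^2+\dots$

The collinear poles are removed by mass factorization. With the splitting functions
$aP^{(0)}+a^2P^{(1)}$ it reads
\begin{align}
B_i^{(2)}&=H_i^{(2)}+\frac1\epsilon H_g^{(1)}P_{gi}^{(0)},\nonumber\\
\label{eq:mf}
B_i^{(3)}&=H_i^{(3)}+\frac1\epsilon\sum_jH_j^{(2)}P_{ji}^{(0)}
+H_g^{(1)}\Big[\frac{P^{(0)}(P^{(0)}+\beta_0)}{2\epsilon^2}+\frac{P^{(1)}}{2\epsilon}\Big]_{gi}.
\end{align}
Near $\omega=0$ one has $P_{gi}^{(0)}\simeq4C_i/\omega+p_{gi}$,
$P_{qi}^{(0)}\simeq p_{qi}$ and $P_{gi}^{(1)}\simeq4C_i\pi_i/\omega$, with~\cite{FP}
\begin{gather*}
p_{qq}=0,\qquad p_{qg}=\frac83f,\qquad p_{gq}=-3C_F,\qquad
p_{gg}=-\frac{11}{3}C_A-\frac43f,\\
\pi_q=C_A-\frac{40}{9}f,\qquad \pi_g=-\Big(\frac{40}{9}+\frac23\nu\Big)f .
\end{gather*}
Let $\tau_i=(C_Ap_{gi}+C_Fp_{qi})/C_i$. Comparison with Eq.~(\ref{eq:kappa}) shows that
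\begin{equation}
\label{eq:id}
\tau_i+\tfrac83f=2\kappa_{i0},\qquad \pi_i=2\kappa_{i1}.
\end{equation}
By Eq.~(\ref{eq:flux}) and the first line of Eq.~(\ref{eq:mf}), $H_i^{(2)}$ has the pole
$4C_iR/\omega$ with $R=[n\,h(\epsilon)-h_0]/\epsilon$. We define $d$ and $s$ by
\begin{equation}
\label{eq:ds}
H_g^{(1)}=h_0+d\,\omega+\dots,\qquad H_g^{(2)}=4C_AR/\omega+s+\dots
\end{equation}
Neither depends on $n_f$ for any $\epsilon$, because in $H_g^{(2)}$ the coupling
counterterm cancels the $\beta_0$ term of $P_{gg}^{(0)}$. The coefficient of
$4C_i/\omega$ on the right-hand side of Eq.~(\ref{eq:mf}) for $B_i^{(3)}$ is
\[
E_i+\frac{\tau_iR+s}{\epsilon}+\frac{h_0\,(\tau_i-\frac83f)+4C_Ad}{2\epsilon^2}
+\frac{\pi_ih_0}{2\epsilon}.
\]
On the left-hand side Eq.~(\ref{eq:flux}) gives
$n\,[c\,\kappa_i\,h(2\epsilon)+2\beta_0h(\epsilon)]/\epsilon^2$. Let $\doteq$ denote
equality up to terms independent of both $i$ and $n_f$. Using Eq.~(\ref{eq:id}) we get
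\begin{align}
E_i&\doteq\frac{n\,c\,\kappa_i\,h(2\epsilon)-2\kappa_{i0}\,n\,h(\epsilon)+\kappa_{i0}h_0}{\epsilon^2}
-\frac{\kappa_{i1}h_0}{\epsilon}\nonumber\\
\label{eq:fin}
&=2\kappa_{i0}h_2+2\kappa_{i1}h_1+\kappa_{i2}h_0+O(\epsilon).
\end{align}
In the last step we used that $n$ and $c$ both equal
$1-\frac12\zeta_2\epsilon^2+O(\epsilon^3)$. The poles cancel for each $h_j$ separately,
so the $h_j$ may be taken at $\epsilon=0$. Inserting Eq.~(\ref{eq:kappa}), and calling
$X$ the value of $E_g$ without additional quark loops, gives Eqs.~(\ref{eq:Eg}) and
(\ref{eq:Eq}) apart from $V_{1,2}$.

A quark of mass $M$ adds $v_1-\delta_{ig}\,\nu\,v_2$ to $\phi_i$. The term $v_1$ is twice
the vacuum polarization, subtracted at $k^2=0$ since this quark is decoupled from
$\alpha_s$. The term $a\,v_2$ is the average of $1-\cos{\bf k}\cdot{\bf r}$ over the
heavy-pair component of the gluon. Its amplitudes are ${\bf p}/(p^2+M^2)$ and
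$M/(p^2+M^2)$, with the weights $2aT_F(u^2+\bar u^2)$ and $2aT_F$. After integration over
${\bf p}$ and $u$, one Feynman parameter $w$ remains:
\begin{equation}
v_1=16T_F\int_0^1dw\,w\bar w\ln\Big(1+w\bar w\frac{k^2}{M^2}\Big),\qquad
v_2=\frac23T_F\int_0^1dw\,\frac{(1+w\bar w)\,k^2}{M^2+w\bar wk^2}.
\end{equation}
Both vanish at $k^2=0$. Hence $V_j=\int dk^2k^{-2}\hat\sigma\,v_j$ is finite and is not
affected by mass factorization. For $0<{\rm Re}\,\gamma<1$ the transforms
$\int dk^2k^{-2}(M^2/k^2)^{\gamma}v_j$ are, in terms of Euler's Beta function,
\[
\frac{16\pi T_F}{\gamma\sin\pi\gamma}\,{\rm B}(2+\gamma,2+\gamma),\qquad
\frac{2\pi T_F}{3\sin\pi\gamma}\,\big[{\rm B}(\gamma,\gamma)+{\rm B}(1+\gamma,1+\gamma)\big].
\]
Since $G(-\gamma)=6\pi\gamma\,{\rm B}(2+\gamma,2+\gamma)/\sin\pi\gamma$, Parseval's
formula gives Eq.~(\ref{eq:V}).

It remains to find $X$. A direct approach would need the NLL relation between
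$\sigma(r)$ and the $\overline{\rm MS}$ gluon distribution. We avoid it by comparing $F$
with $F_\ell$, whose three-loop coefficients are known. The use of $F_L$ in place of the
gluon follows Ref.~\cite{Catani}, and the treatment of the running coupling through
derivatives in $\ln Q^2$ follows Ref.~\cite{ABF}. Additional heavy loops form a separate
gauge-invariant class and are now omitted.

Take a color-singlet target of size $1/Q_0$ with
$\Lambda_{QCD}\ll Q_0\ll m,Q$, so that both collinear factorization and
Eq.~(\ref{eq:dip}) apply in four dimensions. Set $\mu=Q$ and vary $t=\ln(Q^2/Q_0^2)$ at
fixed $\xi$. The cutoff $u_0$ refers to the photon light-cone momentum, which is
proportional to $Q^2/x$. The dipole cross section therefore depends on the energy through
$\ln(1/x)+t$. Decomposing it into the powers (\ref{eq:pow}), we find at NLL
\begin{equation}
\label{eq:S}
\int_0^1\frac{dx}{x}\,x^\omega F=\int\frac{d\gamma}{2\pi i}\,e^{(\gamma+\omega)t}
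\big[h(\gamma)+a\tilde h(\gamma)\big]S(\gamma,\omega)+\mbox{terms regular at }\omega=0 .
\end{equation}
Quark charges are set to one here. The same formula holds for $F_\ell$, with the same $S$.

Now expand in $\omega$ at fixed $t$ and fixed small $y=4C_Aa/\omega$. The LL and NLL terms
are the first two orders of this expansion. At each order a solution of the evolution
equations is a polynomial in $t$ times $e^{\gamma_st}$, plus another polynomial. Here
$\gamma_s=y+O(y^4)$ solves $y\chi(\gamma_s)=1$. We label the first part by $+$. The regular
terms in Eq.~(\ref{eq:S}) are polynomials in $t$ at each order and do not contribute to it.
The $+$ part thus comes from the pole of $S$ at $\gamma=\gamma_s$. There $\gamma$ acts as
$\partial_t-\omega$, and $S$ can be eliminated between the two SFs:
\begin{equation}
F^+=\Big[\rho+a\,\frac{\Delta}{h_\ell}\Big](\partial_t-\omega)\;F_\ell^+ ,
\qquad \rho(\gamma)=\frac{h(\gamma)}{h_\ell(\gamma)} .
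\end{equation}
Write $F^+=H^+g^+$ and $\hat\gamma=\partial_t\ln F_\ell^+$. Each $t$-derivative of
$\hat\gamma$ costs one power of $a$, so to this accuracy
$\partial_t^jF_\ell^+=[\hat\gamma^j+\frac12j(j-1)\hat\gamma^{j-2}\partial_t\hat\gamma]F_\ell^+$.
This gives an NLL relation valid to all orders in $y$,
\begin{equation}
\label{eq:plus}
H^+=H_\ell^+\Big[\rho(\hat\gamma)-\omega\rho'(\hat\gamma)
+\frac12\rho''(\hat\gamma)\,\partial_t\hat\gamma
+a\,\frac{\Delta(\hat\gamma)}{h_\ell(\hat\gamma)}\Big].
\end{equation}

We need Eq.~(\ref{eq:plus}) through $O(y^2)$ in both the LL and the NLL series. From
Ref.~\cite{CH} we take the leading small-$x$ terms $H_g=a\,h(y)$ and
$H_q=a\,(C_F/C_A)[h(y)-h_0]$, valid up to $O(y^3)$, together with
$P_{gq}=(C_F/C_A)\gamma_s$ and
\[
P_{qg}=\tfrac83\,a\,f\,\Theta(y),\qquad \Theta(y)=1+\tfrac53y+\tfrac{14}{9}y^2+O(y^3).
\]
The evolution equations then give $(q+\bar q)^+/g^+=\omega\,\Theta/(3C_A)$ for each flavor.
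They also give $\partial_t\ln g^+=P_{gg}+(C_F/C_A)P_{qg}=\gamma_s+a\theta$, where
$\theta=\tau_g+y\,[\pi_g+40fC_F/(9C_A)]+O(y^2)$. Consequently
$H^+=a\,[h(y)+\omega Y(y)/(4C_A)]$, with
\begin{equation}
\label{eq:Y}
Y=4C_Ad+s\,y+E_g\,y^2+\frac{8fC_F}{3C_A}\,\Theta(y)\,[h(y)-h_0].
\end{equation}
For $F_\ell$ the non-singlet coefficient $4aC_Fz$ adds $\frac83C_F\Theta(y)$ to $Y_\ell$.
Furthermore,
\[
\hat\gamma=\gamma_s+a\theta-a\beta_0\,(1+y\,h_\ell'/h_\ell),\qquad
\partial_t\hat\gamma=-a\beta_0\,y .
\]
We insert these into Eq.~(\ref{eq:plus}) and use $a=\omega y/(4C_A)$,
$h_\ell\rho'=h'-\rho h_\ell'$ and $h_\ell\rho''+2h_\ell'\rho'=h''-\rho h_\ell''$.
The NLL terms become
\begin{gather}
\label{eq:master}
Y+{\cal D}h=N\,h+y\,\Delta(y)+O(y^3),\\
N=\frac{Y_\ell+{\cal D}h_\ell}{h_\ell},\qquad
{\cal D}=\big[4C_A+(\beta_0-\theta)\,y\big]\partial_y+\frac{\beta_0}{2}\,y^2\partial_y^2 .\nonumber
\end{gather}
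All terms other than $y\Delta$ are power series in $y$, so $\Delta$ has at most a simple
pole, as stated in Eq.~(\ref{eq:Delta}).

For the $n_f$-independent part and $N_c=3$ one has
\[
{\cal D}h=12h_1+(24h_2+22h_1)\,y+(36h_3+55h_2)\,y^2 .
\]
The massless input, per flavor, is the following. The one-loop coefficient $8z(1-z)$ gives
$d_\ell=-10/9$. Integrating the two-loop coefficient~\cite{ZvN} with its $1/z$ term removed
gives $s_\ell=\frac89C_A-\frac{16}{3}C_F=-40/9$.\footnote{The parametrization in Eq.~(6) of
Ref.~\cite{MVV} gives $-4.45$.} The three-loop coefficient contains the term
$-2044.70/z$~\cite{MVV}, so that $X_\ell=-2044.70/12$. With Eq.~(\ref{eq:hl}) we obtain
\begin{equation}
N=-\frac{34}{3}+\Big(\frac{242}{3}-24\zeta_2\Big)y
+\Big(\frac34X_\ell+\frac{6164}{27}-\frac{187}{3}\zeta_2\Big)y^2 ,
\end{equation}
where the last bracket equals $-2.032$. The $y^2$ term of Eq.~(\ref{eq:master}) is then
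Eq.~(\ref{eq:X}), which completes the derivation. The two lower orders give the sum rules
\begin{equation}
\label{eq:sum}
\Delta_{-1}=12\,(d+h_1)+\frac{34}{3}h_0,\qquad
\Delta_0=s+24h_2+\frac{100}{3}h_1-\Big(\frac{242}{3}-24\zeta_2\Big)h_0 .
\end{equation}
They connect the dipole results of Refs.~\cite{Beuf,BLP} with the LO and NLO coefficients
of Ref.~\cite{LRSN} at every $\xi$. They also supply the subtractions needed to isolate
$\Delta_1$.

The two derivations overlap in the $n_f$ dependence. Since $\Delta$ is free of $n_f$, the
part of Eq.~(\ref{eq:master}) linear in $f$ requires $E_g$ to contain
$f\,[(\frac83-\frac43\nu)h_2-(\frac{40}{9}+\frac23\nu)h_1]$, up to a multiple of $h_0$.
This agrees with Eq.~(\ref{eq:Eg}).

Three further comparisons can be made with diagrammatic calculations. First,
Eq.~(\ref{eq:fin}) applies to $F_\ell$ as well, because the $1/\omega$ terms which the
non-singlet coefficient adds to Eq.~(\ref{eq:mf}) are proportional to $C_i$ and free of
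$n_f$. Equations~(\ref{eq:hl}), (\ref{eq:Eg}) and (\ref{eq:Eq}) then predict three of the
four $1/z$ constants of the three-loop $F_L$, without any three-loop input. They agree
with Ref.~\cite{MVV} within the rounding of the published numbers, cf. Table~\ref{tab:FL}.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & Eqs.~(\ref{eq:Eg}), (\ref{eq:Eq}) & Ref.~\cite{MVV}\\
\hline
$n_f$ coefficient of $4C_AE_g$ & $88.5037$ & $88.5037$\\
$n_f$ coefficient of $4C_FE_q$ & $40.239$ & $40.239$\\
$4C_F(E_q-E_g)$ at $n_f=0$ & $23.223$ & $\frac49\cdot2044.70-885.53=23.226(7)$\\
\hline
\end{tabular}
\caption{\label{tab:FL}\small The $1/z$ terms of the massless three-loop coefficients of
$F_L$, per flavor coupled to the photon.}
\end{table}

Second, for $Q^2\gg m^2$ the end-point regions $u\to0,1$ of Eq.~(\ref{eq:h}) give the
impact factor of the heavy-quark operator. In $D$ dimensions and at $\mu=m$ it is
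\[
h_{\rm op}(\gamma)=-\frac43\,G(\gamma)\,
\frac{e^{-\epsilon\gamma_E}\,\Gamma(1-\gamma-\epsilon)}{(\gamma+\epsilon)\,\Gamma(1-\gamma)} .
\]
By Eq.~(\ref{eq:flux}), the $n_f/z$ term of the unrenormalized three-loop OME is contained
in $4C_A\,n\,c\,\kappa_g\,h_{\rm op}(2\epsilon)/\epsilon^2$. Its $\epsilon^0$ coefficient is
\begin{equation}
-\frac{16}{3}\Big(\frac{28351}{1458}+\frac{157}{108}\zeta_2-\frac{119}{27}\zeta_3\Big)
=-88.20492033 ,
\end{equation}
which matches all ten digits in Eq.~(4.4) of Ref.~\cite{OMEg}.

Third, for $\mu=M\ll m$ the pole at $\gamma=0$ in Eq.~(\ref{eq:V}) gives
$V_1=\frac83T_F(h_2-\frac53h_1+\frac{28}{9}h_0)$ and $V_2=\frac13T_F(4h_2+2h_1-4h_0)$.
Then $4C_iE_i$ exceeds its value with one more massless flavor by $\frac{448}{27}C_FT_Fh_0$
for the quark and by $(\frac{556}{27}C_A-8C_F)T_Fh_0$ for the gluon. The factors multiplying
$h_0$ are the $1/z$ terms of the two-loop OMEs $A_{gq,Q}$ and $A_{gg,Q}$~\cite{BMSN}, as the
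matching of the flavor schemes requires.

The size of the explicit terms can be seen in the photo-production limit of $F_2$, where
$(h_0,h_1,h_2)=(\frac79,\frac{41}{27},\frac{244}{81})\,\xi$ at $\mu=m$. We use
$G(\gamma)G(-\gamma)=b(\gamma)b(-\gamma)(\pi\gamma)^3\cos\pi\gamma/\sin^3\pi\gamma$ and sum
the residues of Eq.~(\ref{eq:V}) at the positive integers. For $M=m$ and $n_f=3$ this gives
\begin{equation}
V_1=\frac{554}{243}\,\xi,\qquad V_2=\frac{175\zeta_3-38}{72}\,\xi,\qquad
E_q-E_g=11.64\,\xi,\qquad E_g-X=7.98\,\xi .
\end{equation}
The coefficient of the logarithm in Eq.~(\ref{eq:def}) is $36.15\,\xi$. The violation of the
LL color relation $H_q^{(3)}=(C_F/C_A)H_g^{(3)}$ is therefore equivalent to a shift of
$\ln(1/z)$ by $0.32$, and the quark loops in the gluon channel to a shift by $0.22$.

Equations~(\ref{eq:Eg})--(\ref{eq:V}) can be used in a fit as they stand. They replace the
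separately modeled quark and gluon constants by a single function $X(\xi)$ for each SF,
which is the same for charm and bottom. They also show that a three-loop calculation of
the pure-singlet channel alone would fix the gluon constant. These explicit terms are
moderate, however, and a choice between the options A and B depends on $X$.
Equation~(\ref{eq:X}) determines $X$ with no free parameter, but it requires a numerical
integration over the one-loop wave functions, which has not been carried out here. The
interpolation between the threshold and small $z$ remains a separate source of uncertainty.
We therefore quote neither a new value of $m_c(m_c)$ nor a reduced error. What has been
established is that the small-$x$ constant behind this error follows from known one-loop
quantities and the massless $F_L$, without a massive three-loop calculation.

\end{document}
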